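\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\st}{{\rm stiff}}
\newcommand{\so}{{\rm soft}}
\newcommand{\ma}{{\rm macro}}
\newcommand{\app}{{\rm app}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\sc Critical-contrast elasticity beyond the leading order: convergent resolvent expansions, a local model, and sharp spectral rates}
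\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We expand the resolvent of the double-porosity model of linear elasticity to all orders in the operator norm, without smoothness or periodicity. For periodic media we attain the error $O(\eps^2)$ by differential operators, uniformly in the contrast. For isolated inclusions we prove that the band edges near $\lambda$ converge at the rate $\eps^2\lambda^{3/2}$, and that both exponents are optimal.

\medskip
\noindent{\bf Keywords:} Linear elasticity $\cdot$ High contrast $\cdot$ Operator estimates $\cdot$ Correctors $\cdot$ Band gaps

\medskip
\noindent{\bf Mathematics Subject Classification (2020):} 35B27, 35P15, 47A10, 74Q05
\end{abstract}
\tableofcontents

\section{Introduction}

A composite with microstructure of size $\eps$ resonates at frequencies of order one when the moduli of its soft component are of order $\eps^2$. This ``double porosity'' regime \cite{ADH} gives rise to band gaps and to a frequency-dependent effective inertia \cite{HL,Zh}. How well an effective model reproduces these features is measured by the operator norm of a difference of resolvents. At moderate contrast, Birman and Suslina \cite{BS1,BS2} showed that this norm is $O(\eps)$, and $O(\eps^2)$ once an explicit corrector is added.

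At critical contrast, operator estimates for scalar problems were obtained in \cite{CC,CEK}. Our starting point is the work of Cherednichenko, Kiselev, Vel\v ci\'c and \v Zubrini\'c \cite{CKVZ} on elasticity. For periodic $C^{1,1}$ inclusions and Lipschitz moduli in $\R^3$, they approximate the resolvent to order $\eps^2$ by means of a nonlocal operator, and to order $\eps$ by means of an explicit effective operator \cite[Theorems 2.4, 2.5]{CKVZ}. Cooper, Kamotski and Smyshlyaev \cite{CKS} allow measurable coefficients and prove the rate $O(\eps)$ for the resolvent and the spectrum, relative to the two-scale limit operator; see \cite{CK} for anisotropic fibres. Bonhomme, Duerinckx and Gloria \cite{BDG} obtain $O(\eps)$ for random media in the whole space. In bounded domains the rate in \cite{BDG,Fu,FJ} is $O(\eps^{1/2})$, and the improvement to $O(\eps)$ is anticipated in \cite{Fu}. At a fixed quasimomentum, Bloch eigenvalues are expanded in powers of the contrast in \cite{LV,LP}.

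We improve on these results as follows. First, the $O(\eps^2)$ approximation of \cite{CKVZ} is the initial term of a norm-convergent series with remainders $(C\eps^2)^{n+1}$. This holds in any domain, for measurable moduli, and without periodicity. Second, for periodic media the order $\eps^2$ is reached by a \emph{local} self-adjoint model, and also by an explicit corrector. These estimates hold for all contrasts and frequencies, and the soft component may be connected. Third, the order $\eps$ in \cite[Theorem 2.5]{CKVZ} is exact for \emph{every} medium, and no model with finitely many stiff degrees of freedom per cell is better than $\eps^2$. Fourth, for isolated inclusions the spectrum nevertheless converges to its limit at the rate $\eps^2$, and we find the sharp dependence on the frequency. Finally, we prove the rate $O(\eps)$ in bounded domains.

The proofs use a splitting of the energy space in place of Dirichlet-to-Neumann maps. Splitting off functions with zero cell averages is the idea of the orthogonal decomposition method of numerical homogenisation \cite{MP}, applied to resonant inclusions in \cite{PV}. A coercive subspace is also eliminated, fibre by fibre, in \cite{CKS,CK}. The three-term form of our corrector is that of \cite{BS2}. For well-posed strain-gradient models at moderate contrast, see \cite{CBREA}. Other borrowed ideas are credited where they are used.

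\section{Setup and main results}

\subsection{Notation}

Throughout, $d\in\{2,3\}$, $Y=[0,1)^d$ and $Y'=[-\pi,\pi]^d$. A \emph{cell} is a set $\eps(Y+k)$, $k\in\Z^d$. Displacements take values in $\C^d$, and $H^s_\#$ is the Sobolev space of $Y$-periodic displacements. We write $e(u)$ for the symmetric gradient, $D=-\ii\nabla$, and $c\odot\xi$ for the symmetric part of $c\otimes\xi$. Note that $2|c\odot\xi|^2\ge|c|^2|\xi|^2$ for $c\in\C^d$, $\xi\in\R^d$. Unmarked norms and inner products are those of $L^2$, and $a[u]:=a(u,u)$ for a form $a$. If a self-adjoint operator acts in a closed subspace of $L^2$, its resolvent and its other functions are extended by zero to the orthogonal complement.

\subsection{Operator of linear elasticity}

Let $\Omega\subset\R^d$ be an open set, divided into measurable parts $\Omega_\st$ and $\Omega_\so$, and let $\eps>0$. Put $V=H^1_0(\Omega;\C^d)$, with functions extended by zero, and $V_0=\{v\in V: v=0\text{ a.e. on }\Omega_\st\}$.

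\begin{assumption}\label{ass}
There is a constant $C_0$ with the following properties.
\begin{itemize}
\item[(i)] The real measurable tensor $\A$ satisfies $\A_{ijkl}=\A_{jikl}=\A_{klij}$ and $C_0^{-1}|M|^2\le\A M:M\le C_0|M|^2$ for real symmetric matrices $M$.
\item[(ii)] For every $u\in V$ there is $\tilde u\in u+V_0$ with $\|e(\tilde u)\|\le C_0\|e(u)\|_{L^2(\Omega_\st)}$.
\item[(iii)] $\|v\|\le C_0\eps\|\nabla v\|$ for all $v\in V_0$.
\end{itemize}
\end{assumption}

We call the medium \emph{periodic} if it is the $\eps$-rescaling of a fixed $Y$-periodic medium in $\R^d$, with phases $Y_\st$, $Y_\so$ in $Y$ and $|Y_\st|>0$. It has \emph{isolated inclusions} if, in addition, $Y_\so$ is a nonempty open Lipschitz set with closure in $(0,1)^d$ and $Y_\st$ is connected. Conditions (ii), (iii) hold for every periodic medium with a connected Lipschitz stiff phase, and also for inclusions that vary from cell to cell; see the Appendix.

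Set
\[
a(u,v)=\int_{\Omega_\st}\A e(u):\overline{e(v)},\qquad b(u,v)=\int_{\Omega_\so}\A e(u):\overline{e(v)},\qquad a^\tau=a+\tau b,
\]
and denote the tensor of $a^\tau$ by $\A^\tau$. For a contrast $\delta\in(0,1]$, let $\cA$ be the operator of the form $a^\delta$ on $V$, and $R(z)=(\cA-z)^{-1}$. Let $R_\so(z)$ be the resolvent for the form $\delta b$ on $V_0$, and $S(z)=I+zR_\so(z)$.

Auxiliary problems are solved with a reference contrast $\tau\in[0,\delta]$, and errors are measured by
\[
q=\eps^2|z|+\delta-\tau .
\]
Two choices matter. With $\tau=\delta$ we have $q/|z|=\eps^2$ for every contrast. The \emph{critical case} $\delta=\eps^2$, $\tau=0$ is the one studied in \cite{CKVZ}; there $q=\eps^2(1+|z|)$. Constants $C$ never depend on $\eps,\delta,\tau$, and depend on $z$ only as stated.

By (iii) and Korn's inequality $\|\nabla u\|^2\le2\|e(u)\|^2$, $u\in V$, the form $b$ is coercive on $V_0$. Hence
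\[
V=V_0\dotplus V_1,\qquad V_1:=\{u\in V: b(u,v)=0\ \ \forall v\in V_0\},
\]
and this sum is orthogonal for every $a^\tau$. The associated projection $\Pi$ onto $V_1$ maps $u$ to the minimiser of $b$ in $u+V_0$. Therefore (ii) gives
\begin{equation}\label{V1}
b[u]+\|\nabla u\|^2\le Ca[u],\qquad u\in V_1 .
\end{equation}

\begin{definition}[Reduced operator]
A \emph{fine space} is a closed subspace $W\subset V_1$ on which $\|w\|^2\le C_W\eps^2a[w]$. The operator $\cA^\app$, with resolvent $R^\app(z)$, is given by the form $a^\delta$ on
\[
V^\app=\{u\in V: a^\tau(u,w)=0\ \ \forall w\in W\}.
\]
We define $G:V^*\to W$, $T:V\to V^*$ and $Q:V^*\to V$ by
\[
a^\tau(GF,w)=\langle F,w\rangle\ \ \forall w\in W,\qquad \langle Tu,v\rangle=(\delta-\tau)b(u,v)-z(u,v),\qquad Q=(I-R^\app(z)T)G .
\]
Resolvents act on $V^*$ through their weak formulations.
\end{definition}

A fine space always exists. By \eqref{V1} and the Poincar\'e inequality, one can take all $w\in V_1$ with zero mean on every cell. For this choice, the restriction of $u\in V^\app$ to $\Omega_\st$ is determined by $d$ numbers per cell, namely the means of $\Pi u$.

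Now let the medium be periodic. For $\chi\in Y'$ put $e_\chi(u)=e(u)+\ii u\odot\chi$. Let $a_\chi,b_\chi,a^\tau_\chi$ be the forms on $H^1_\#$ obtained by integrating over $Y$, with $e_\chi$ in place of $e$. Let $V_0^\#\subset H^1_\#$ consist of the functions vanishing on $Y_\st$. For a symmetric matrix $M$, let $u_M\in H^1_\#$ have zero mean on $Y_\st$ and satisfy
\begin{equation}\label{cell}
\int_Y\A^\tau(e(u_M)+M):\overline{e(\phi)}=0\quad\forall\phi\in H^1_\#,\qquad
\int_{Y}\A(e(u_M)+M):\overline{e(\phi)}=0\quad\forall\phi\in V_0^\#.
\end{equation}
The second condition is needed only if $\tau=0$. Define matrix functions $N(\xi)=\sum_j\xi_jN_j$ by $N(\xi)c=u_{c\odot\xi}$, the tensor $\A_\ma$ by $\A_\ma M=\int_Y\A^\tau(e(u_M)+M)$, and Hermitian matrices $L_2(\xi)$, $L_3(\xi)$ by
\[
L_2(\xi)c\cdot\bar c=\A_\ma(c\odot\xi):\overline{c\odot\xi},\qquad
L_3(\xi)c\cdot\bar c=2\,{\rm Im}\int_Y\A^\tau\bigl(e(N(\xi)c)+c\odot\xi\bigr):\overline{(N(\xi)c)\odot\xi}.
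\]
They are homogeneous polynomials of degrees two and three. Lemma \ref{fibre} shows that \eqref{cell} is uniquely solvable, that $\|N_j\|_{H^1}\le C$, and that $L_2(\xi)\ge C^{-1}|\xi|^2$. We can therefore fix $\gamma>0$, independent of $\tau$, such that
\[
\ell(\xi):=L_2(\xi)+L_3(\xi)+\gamma|\xi|^4\ge C^{-1}(|\xi|^2+|\xi|^4).
\]

\begin{definition}[Local operator]
Let $\mathfrak l$ be the form on $H^2(\R^d)$ of the operator $L_2(D)+\eps L_3(D)+\gamma\eps^2\Delta^2$, and put
\[
\mathcal N=\sum_jN_j(x/\eps)\partial_j,\qquad \mathcal E=I+\eps\mathcal N .
\]
For $z<0$ set $R^\loc(z)f=\mathcal EU+v$, where $(U,v)\in H^2\times V_0$ solves
\begin{equation}\label{local}
\mathfrak l(U,U')+\delta b(v,v')-z(\mathcal EU+v,\mathcal EU'+v')=(f,\mathcal EU'+v')\qquad\forall(U',v')\in H^2\times V_0 .
\end{equation}
\end{definition}

The map $\mathcal N:H^2\to L^2$ is bounded, since $H^1(Y)\subset L^4(Y)$ gives $\|\mathcal NU\|\le C(\|\nabla U\|+\eps\|\nabla^2U\|)$. This also shows that \eqref{local} is coercive. The operators $R^\loc(z)$ are non-negative and satisfy the resolvent identity. Hence they form the resolvent of a self-adjoint operator $\cA^\loc\ge0$ in the closure of their common range.

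Finally, let $z\notin[0,\infty)$. For $g\in L^2(Y)$ put $S_\chi g=g+zv$, where $v\in V_0^\#$ solves $\delta\eps^{-2}b_\chi(v,\phi)-z(v,\phi)=(g,\phi)$ for all $\phi\in V_0^\#$. Regard $I+\ii N(\chi)$ as a map $\C^d\to L^2(Y)$. Define matrices $\cB(z)$ and $\cB_1(z;\chi)$, the latter linear in $\chi$, by the Taylor expansion
\[
z\,(I+\ii N(\chi))^*S_\chi(I+\ii N(\chi))=\cB(z)+\cB_1(z;\chi)+O(|\chi|^2).
\]
In the critical case neither depends on $\eps$, and for isolated inclusions $\cB$ is the Zhikov function of \cite{CKVZ}. With $\cA_\ma=L_2(D)$, the macroscopic resolvent and the \emph{corrector} are
\begin{gather*}
R_\ma(z)=(\cA_\ma-\cB(z))^{-1},\\
\mathcal K(z)=\mathcal NR_\ma(z)+(\mathcal NR_\ma(\bar z))^*-R_\ma(z)\bigl(L_3(D)-\cB_1(z;D)\bigr)R_\ma(z).
\end{gather*}

\subsection{Main results}

Put $\kappa=1+2|z|/\dist(z,\sigma(\cA))$, and define $\kappa^\app$, $\kappa^\loc$ in the same way. These factors are bounded in every \emph{sector} $\{z\ne0:\vartheta\le\arg z\le2\pi-\vartheta\}$, $\vartheta>0$. Theorem \ref{T1} is proved in Section \ref{S3}, Theorems \ref{T2} and \ref{T3} in Section \ref{S4}, Theorem \ref{T4} in Section \ref{S5}, and Theorem \ref{T5} in Section \ref{S6}.

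\begin{theorem}\label{T1}
Let Assumption \ref{ass} hold and let $W$ be a fine space. There is $C=C(C_0,C_W)$ such that for all $n\ge0$ and all nonzero $z\notin\sigma(\cA)\cup\sigma(\cA^\app)$,
\[
\Bigl\|R(z)-R^\app(z)-\sum_{j=0}^{n-1}(-QT)^jQ\bigl(I-TR^\app(z)\bigr)\Bigr\|\le\frac{\kappa}{|z|}\,(Cq\kappa^\app)^{n+1}.
\]
\end{theorem}

In the critical case the error is $(C\eps^2)^{n+1}$ on compact subsets of $\C\setminus[0,\infty)$. In a sector, the series converges as soon as $\eps^2(1+|z|)$ is below a fixed constant. The case $n=0$ contains \cite[Theorem 2.4]{CKVZ}; see Remark \ref{steklov}.

\begin{theorem}\label{T2}
Let a periodic medium satisfy Assumption \ref{ass}. Then the following hold for all $\eps>0$, $\delta\in(0,1]$ and $\tau\in[0,\delta]$.
\begin{itemize}
\item[(a)] For all nonzero $z\notin\sigma(\cA)\cup\sigma(\cA^\loc)$,
\[
\|R(z)-R^\loc(z)\|\le C\kappa\kappa^\loc\Bigl(\eps^2+\frac{\delta-\tau}{|z|}\Bigr).
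\]
\item[(b)] For all $z$ in a sector, with $C$ depending on the sector,
\[
\bigl\|R(z)-R_\so(z)-S(z)\bigl(R_\ma(z)+\eps\mathcal K(z)\bigr)S(z)\bigr\|\le C\Bigl(\eps^2+\frac{\delta-\tau}{|z|}\Bigr).
\]
\end{itemize}
\end{theorem}

Let $P$ be multiplication by the indicator function of $\Omega_\st$. Since $PR_\so=R_\so P=0$, part (b) gives, in the critical case and for fixed $z$,
\begin{equation}\label{stiff}
PR(z)P=P\bigl(R_\ma(z)+\eps\mathcal K(z)\bigr)P+O(\eps^2).
\end{equation}
Dropping the corrector yields \cite[Theorem 2.5(b)]{CKVZ}. The next result shows that an order is always lost in doing so.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T2}, consider the critical case, and suppose that each phase contains a ball. Let $F$ be a bounded operator commuting with translations by $\eps\Z^d$.
\begin{itemize}
\item[(a)] If the Gelfand fibres of $PFP$ have rank at most $m\ge1$, then $\|P(R(-1)-F)P\|\ge C^{-1}m^{-2/d}\eps^2$.
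\item[(b)] Fix $z\notin[0,\infty)$. Suppose that $F=R_\ma(z)$, or that the fibres of $F$ map into functions constant on $Y_\st$. Then $\|P(R(z)-F)P\|\ge C(z)^{-1}\eps$ for small $\eps$.
\end{itemize}
\end{theorem}

Part (a) applies to the approximation in \cite[Theorem 2.4]{CKVZ}, and part (b) to both approximations in \cite[Theorem 2.5]{CKVZ}.

We turn to the spectrum, for isolated inclusions and $\delta=\eps^2$. It is the union of the Bloch bands $[\lambda_k^-,\lambda_k^+]$, $k\ge1$. Let $\eta_1^\pm\le\eta_2^\pm\le\dots$ be the eigenvalues of the form $b_0$, relative to the norm of $L^2(Y)$, on the spaces
\[
V^+=H^1_0(Y_\so;\C^d),\qquad V^-=\C^d\dotplus V^+ .
\]
The limit spectrum is the $\eps$-independent set $\sigma_0=\bigcup_k[\eta_k^-,\eta_k^+]$, cf. \cite{HL,Zh}.

\begin{theorem}\label{T4}
For isolated inclusions and $\delta=\eps^2$, there are $c_0,\eps_0,C>0$ such that for $\eps\le\eps_0$:
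\begin{itemize}
\item[(a)] If $\eta_k^\pm\le c_0\eps^{-2}$, then
\[
0\le\eta_k^\pm-\lambda_k^\pm\le C\eps^2(\eta_k^\pm)^{3/2}.
\]
Every $\lambda\le c_0\eps^{-2}$ in one of the sets $\sigma(\cA)$, $\sigma_0$ lies within $C\eps^2\lambda^{3/2}$ of the other.
\item[(b)] If $\sigma_0\ne[0,\infty)$, then $\dist(\lambda_k^-,\sigma_0)\ge C^{-1}\eps^2$ for some fixed $k$.
\end{itemize}
Moreover, there is a medium with spherical inclusions and measurable isotropic moduli for which
\begin{equation}\label{sharp32}
\limsup_{k\to\infty}\ \liminf_{\eps\to0}\ \frac{\eta_k^+-\lambda_k^+}{\eps^2(\eta_k^+)^{3/2}}>0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T5}
Let $\Omega$ be a bounded $C^{1,1}$ domain and $\eps\le1$. Let the cells contained in $\Omega$ carry a periodic medium with isolated inclusions, and let the rest of $\Omega$ be stiff, with moduli as in Assumption \ref{ass}(i). Equip $\cA_\ma$ with the Dirichlet condition. Then, uniformly on compact subsets of $\C\setminus[0,\infty)$, and also at $z=0$ with $\cB(0)=0$,
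\[
\|R(z)-R_\so(z)-S(z)R_\ma(z)S(z)\|\le C(\eps+\delta-\tau).
\]
\end{theorem}

Theorem \ref{T2} implies that the local model describes waves for times $o(\eps^{-2})$.

\begin{corollary}
In the setting of Theorem \ref{T2}, for every $g\in C_c^\infty(0,\infty)$ and $t\in\R$,
\[
\bigl\|g(\cA)\exp(\ii t\sqrt{\cA})-g(\cA^\loc)\exp(\ii t\sqrt{\cA^\loc})\bigr\|\le C_g(1+|t|)(\eps^2+\delta-\tau).
\]
\end{corollary}
\begin{proof}
Duhamel's formula gives $\|\exp(\ii tX)-\exp(\ii tX')\|\le|t|\|X-X'\|$ for bounded self-adjoint $X,X'$. Write $g(\cA)$ as a smooth compactly supported function of $R(-1)$. Fourier inversion then yields $\|g(\cA)-g(\cA^\loc)\|\le C_g\|R(-1)-R^\loc(-1)\|$. The same holds for a real $h\in C_c^\infty(0,\infty)$ equal to $\sqrt\lambda$ on the support of $g$. Apply Duhamel's bound to $h(\cA)$, $h(\cA^\loc)$ and use Theorem \ref{T2}(a).
\end{proof}

\subsection{Scaling and Gelfand transform}\label{gelf}

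For a periodic medium, the dilation $x=\eps y$ turns $R(z)$ into $\eps^2$ times the resolvent for period one at the point $\eps^2z$. The same is true of both approximations in Theorem \ref{T2}. Since $\delta$ and $|z|$ are unrestricted there, it suffices to prove that theorem for $\eps=1$.

For $\eps=1$, the unitary Gelfand transform $u\mapsto(2\pi)^{-d/2}\sum_k\exp(-\ii\chi\cdot(y+k))u(y+k)$ maps $H^s(\R^d)$ onto $L^2(Y';H^s_\#)$ and $V_0$ onto $L^2(Y';V_0^\#)$. It decomposes $a$, $b$ into $a_\chi$, $b_\chi$, and $D$ into $D+\chi$. The norm of a periodic operator is the essential supremum of the norms of its fibres, which we mark by the index $\chi$. Expansion in Fourier series gives
\begin{equation}\label{korn}
\|\nabla u\|^2+|\chi|^2\|u\|^2\le C\|e_\chi(u)\|^2,\qquad u\in H^1_\#,\ \chi\in Y'.
\end{equation}

\section{General media: resolvent asymptotics to all orders}\label{S3}

In this section we eliminate $W$ by a Schur complement, in a norm in which $G$ is small and $T$ is a contraction.

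\begin{proof}[Proof of Theorem \ref{T1}]
Let $X$ be the space $V$ with the norm $\|u\|_X^2=(\delta-\tau)b[u]+|z|\|u\|^2$, and let $X^*\subset V^*$ be its antidual. Clearly $\|T\|_{X\to X^*}\le1$. We have $\|u\|_X^2\le a^\delta[u]+|z|\|u\|^2$, and $(\lambda+|z|)/|\lambda-z|\le\kappa$ on $\sigma(\cA)$. The spectral theorem therefore gives
\[
\|R\|_{X^*\to X}\le\kappa,\qquad\text{and likewise}\qquad\|R^\app\|_{X^*\to X}\le\kappa^\app .
\]
By \eqref{V1} and the definition of a fine space, $\|w\|_X^2\le Cq\,a^\tau[w]$ on $W$. Hence
\[
\|G\|_{X^*\to X}\le Cq,\qquad\|Q\|_{X^*\to X}\le Cq\kappa^\app .
\]

The form $a^\tau$ is coercive on $W$, so $V=V^\app\dotplus W$. Write $u=Rf=p+w$ accordingly. The equation for $u$ is $a^\tau(u,\phi)+\langle Tu,\phi\rangle=\langle f,\phi\rangle$, $\phi\in V$. Testing on $W$ gives $w=G(f-Tu)$. Testing on $V^\app$ gives $p=R^\app(f-Tw)$. Thus
\[
R-R^\app=Q(I-TR)=Q(I-TR^\app)-QT(R-R^\app).
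\]
Iterating, we see that the operator to be estimated equals $(-QT)^nQ(I-TR)$. Its norm from $X^*$ to $X$ is at most $(1+\kappa)(Cq\kappa^\app)^{n+1}$. Each of the embeddings $L^2\to X^*$ and $X\to L^2$ has norm at most $|z|^{-1/2}$, and the claim follows.
\end{proof}

\begin{remark}\label{steklov}
In the setting of \cite{CKVZ}, let $W$ consist of those $w\in V_1$ whose fibres have traces orthogonal to the three lowest Steklov eigenfunctions of the stiff component. The remaining Steklov eigenvalues are uniformly separated from zero \cite[Section 4.2]{CKVZ}, so $a_\chi[w]$ controls the square of the $L^2$ norm of the trace. By \eqref{V1} and Korn's inequality with a trace term, $W$ is a fine space. For $\tau=0$, the fibres of $V^\app$ consist of the functions whose stiff part is the lift of a combination of those three eigenfunctions. Thus $\cA^\app$ is the operator of \cite[Section 5.3]{CKVZ}.
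\end{remark}

\section{Periodic media: $O(\eps^2)$ asymptotics by differential operators}\label{S4}

Here we prove Theorems \ref{T2} and \ref{T3}. The main observation is that the soft component decouples exactly at $z=0$. We therefore compare the inverses of the fibre operators, whose difference stays bounded as $\chi\to0$ although they themselves do not. We take $\eps=1$ until Section \ref{lower}.

\subsection{Decomposition of the fibre}

By \eqref{korn} and the Poincar\'e inequality, $b_\chi$ is uniformly coercive on $V_0^\#$. So the fibre $\Pi_\chi$ of $\Pi$ is a bounded projection in $H^1_\#$ with kernel $V_0^\#$, and it is smooth in $\chi\in Y'$. The bound $b[\Pi u]\le Ca[u]$ passes to almost every fibre, and by continuity to every fibre. With \eqref{korn} we obtain
\begin{equation}\label{V1chi}
b_\chi[u]+\|\nabla u\|^2+|\chi|^2\|u\|^2\le Ca_\chi[u],\qquad u\in V_{1,\chi}:=\Pi_\chi H^1_\# .
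\end{equation}
Let $W_\chi\subset V_{1,\chi}$ consist of the functions with zero mean on $Y_\st$. Then $\|w\|_{H^1}^2\le Ca_\chi[w]$ on $W_\chi$. For $c\in\C^d$, let $\Phi_\chi c$ be the element of $V_{1,\chi}$ that has mean $c$ on $Y_\st$ and is $a^\tau_\chi$-orthogonal to $W_\chi$. This gives the $a^\tau_\chi$-orthogonal decomposition
\begin{equation}\label{split}
H^1_\#=V_0^\#\dotplus\Phi_\chi\C^d\dotplus W_\chi .
\end{equation}
Define the Hermitian matrix $L(\chi)$ by $L(\chi)c\cdot\bar c=a^\tau_\chi[\Phi_\chi c]$.

\begin{lemma}\label{fibre}
Problem \eqref{cell} has a unique solution. Uniformly in $\chi\in Y'$ and $\tau\in[0,1]$, we have $\|N_j\|_{H^1}\le C$ and
\[
\Phi_\chi=I+\ii N(\chi)+O(|\chi|^2)\ \text{ in }H^1_\#,\qquad L(\chi)=L_2(\chi)+L_3(\chi)+O(|\chi|^4),\qquad L(\chi),\,L_2(\chi)\ge C^{-1}|\chi|^2 .
\]
\end{lemma}
\begin{proof}
The map $\Pi_\chi:W_0\to W_\chi$ is an isomorphism, with inverse $\Pi_0$. Hence $\Phi_\chi c=\Pi_\chi(c+w)$, where $w\in W_0$ solves $a^\tau_\chi(\Pi_\chi(c+w),\Pi_\chi w')=0$ for all $w'\in W_0$. This problem is uniformly coercive on a fixed space. So $\Phi_\chi$ is smooth in $(\chi,\tau)\in Y'\times[0,1]$, and clearly $\Phi_0c=c$.

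We have $a^\tau_\chi(\Phi_\chi c,\phi)=0$ for all $\phi\in H^1_\#$ with zero mean on $Y_\st$, and $b_\chi(\Phi_\chi c,\phi)=0$ for $\phi\in V_0^\#$. Differentiate these identities at $\chi=0$ in the direction $\xi$. Since $e(c)=0$, we find that $-\ii$ times the derivative of $\Phi_\chi c$ solves \eqref{cell} with $M=c\odot\xi$. Such matrices span the symmetric ones, which proves existence and the expansion of $\Phi_\chi$. The difference of two solutions lies in $W_0$ and has zero energy, which proves uniqueness.

If $\Phi^{(2)}$ denotes the quadratic Taylor term of $\Phi_\chi$, then
\[
e_\chi(\Phi_\chi c)=\ii\bigl(e(N(\chi)c)+c\odot\chi\bigr)+\bigl(e(\Phi^{(2)}c)-(N(\chi)c)\odot\chi\bigr)+O(|\chi|^3|c|).
\]
Insert this into the energy. By \eqref{cell}, the quadratic term is $L_2$, and $e(\Phi^{(2)}c)$ drops out of the cubic term, which is therefore $L_3$. The lower bound for $L$ follows from \eqref{V1chi} and $\|\Phi_\chi c\|^2\ge|Y_\st||c|^2$. Letting $\chi\to0$ gives the bound for $L_2$.
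\end{proof}

\subsection{The local operator}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Fix $\chi\ne0$ and $s=|z|$. Consider the form $a^\sharp[u]=a^\tau_\chi[\Pi_\chi u]+\delta b_\chi[u-\Pi_\chi u]$ on $H^1_\#$, with resolvent $R^\sharp$. By \eqref{V1chi},
\[
a^\sharp\le a^\delta_\chi\le(1+C(\delta-\tau))a^\sharp,\qquad\text{and hence}\qquad\|R_\chi(-s)-R^\sharp(-s)\|\le C(\delta-\tau)/s .
\]
Both $a^\sharp$ and the fibre of \eqref{local} are coercive at $z=0$. Denote their solution operators at $z=0$ by $K^\sharp$ and $K^\loc$, and put
\[
K'=R_{\so,\chi}(0)+\Phi_\chi L(\chi)^{-1}\Phi_\chi^* .
\]
The decomposition \eqref{split} is $a^\sharp$-orthogonal. So $K^\sharp-K'$ is the solution operator for $a^\tau_\chi$ on $W_\chi$, whose norm is at most $C$.

At $z=0$ the unknowns in \eqref{local} decouple, and $K^\loc=R_{\so,\chi}(0)+\mathcal E_\chi\ell(D+\chi)^{-1}\mathcal E_\chi^*$. On the nonconstant Fourier modes, the form of $\ell(D+\chi)$ dominates the square of the $H^2_\#$ norm, while $\mathcal E_\chi:H^2_\#\to L^2(Y)$ is uniformly bounded. Therefore
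\[
K^\loc=R_{\so,\chi}(0)+(I+\ii N(\chi))\,\ell(\chi)^{-1}(I+\ii N(\chi))^*+O(1).
\]
By Lemma \ref{fibre}, $L^{-1}$ and $\ell^{-1}$ are $O(|\chi|^{-2})$, and $L^{-1}-\ell^{-1}=L^{-1}(\ell-L)\ell^{-1}=O(1)$. Also $\Phi_\chi-I-\ii N(\chi)=O(|\chi|^2)$. It follows that $\|K^\loc-K'\|\le C$.

The resolvent at $-s$ corresponding to a solution operator $K\ge0$ is $K(I+sK)^{-1}$, and
\begin{equation}\label{Kid}
K_1(I+sK_1)^{-1}-K_2(I+sK_2)^{-1}=(I+sK_1)^{-1}(K_1-K_2)(I+sK_2)^{-1}.
\end{equation}
The outer factors are contractions. Thus $\|R(-s)-R^\loc(-s)\|\le C(1+(\delta-\tau)/s)$. To finish, use the identity
\[
R(z)-R^\loc(z)=\bigl(I+(z+s)R(z)\bigr)\bigl(R(-s)-R^\loc(-s)\bigr)\bigl(I+(z+s)R^\loc(z)\bigr),
\]
in which the outer factors have norms at most $\kappa$ and $\kappa^\loc$.
\end{proof}

\subsection{The corrector}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
In a sector we have
\begin{equation}\label{sector}
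\alpha+|z|\beta\le C|\alpha-z\beta|,\qquad\alpha,\beta\ge0 .
\end{equation}
The preceding proof also shows that $R':=K'(I-zK')^{-1}$ differs from $R_\chi(z)$ by at most $C(1+(\delta-\tau)/|z|)$. It remains to compare $R'$ with the stated approximation, with error $O(1)$.

The function $u=R'f=K'(f+zu)$ has the form $v+\Phi_\chi c$, where $v=R_{\so,\chi}(z)(f+z\Phi_\chi c)$ and $L(\chi)c=\Phi_\chi^*(f+zu)$. Eliminating $v$, we get
\begin{equation}\label{krein}
R'=R_{\so,\chi}(z)+S_\chi\Phi_\chi Z^{-1}\Phi_\chi^*S_\chi,\qquad Z:=L(\chi)-z\Phi_\chi^*S_\chi\Phi_\chi .
\end{equation}
To justify the inversion of $Z$, test the equation defining $S_\chi g$ with $S_\chi g-g$. This gives
\begin{equation}\label{herg}
-z(S_\chi g,g)=\delta b_\chi[S_\chi g-g]-z\|S_\chi g\|^2 .
\end{equation}
Moreover $S_\chi g=g$ on $Y_\st$. Put $\varrho=|\chi|^2+|z|$ and $Z_0(\xi)=L_2(\xi)-\cB(z)$. Then \eqref{sector}, \eqref{herg} and Lemma \ref{fibre} yield
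\begin{equation}\label{Zinv}
|Z^{-1}|\le C\varrho^{-1},\qquad|Z_0(\xi)^{-1}|\le C(|\xi|^2+|z|)^{-1}\quad\forall\xi\in\R^d .
\end{equation}

Equip $V_0^\#$ with the norm $(\delta\|v\|_{H^1}^2+|z|\|v\|^2)^{1/2}$. In this norm, the form $\delta b_\chi-z$ has uniformly bounded $\chi$-derivatives and, by \eqref{sector}, a uniformly bounded inverse. The embedding into $L^2$ has norm at most $|z|^{-1/2}$. Hence $S_\chi$ and its first two $\chi$-derivatives are bounded in $L^2(Y)$, uniformly in $\delta$ and $z$. Taylor's formula now gives
\[
Z=Z_0(\chi)+Z_1(\chi)+O(|\chi|^2\varrho),\qquad Z_1(\xi):=L_3(\xi)-\cB_1(z;\xi)=O\bigl(|\xi|(|\xi|^2+|z|)\bigr).
\]
Using the resolvent identity twice and \eqref{Zinv}, we find $Z^{-1}=Z_0^{-1}-Z_0^{-1}Z_1Z_0^{-1}+O(|\chi|^2/\varrho)$. Since $|\chi|^2\le\varrho$, it follows that
\begin{equation}\label{expand}
\Phi_\chi Z^{-1}\Phi_\chi^*=Z_0^{-1}P_0+\ii N(\chi)Z_0^{-1}P_0+Z_0^{-1}(\ii N(\chi))^*-Z_0^{-1}Z_1Z_0^{-1}P_0+O(1),
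\end{equation}
where $P_0$ is the mean over $Y$ and the symbols are evaluated at $\chi$.

The four explicit terms in \eqref{expand} are what the fibre of $R_\ma+\mathcal K$ becomes when $R_\ma$ is restricted to the constant Fourier mode. On the other modes $\xi=\chi+2\pi k$ satisfies $|\xi|\ge\pi$. There $R_\ma$ is uniformly bounded from $L^2$ to $H^2_\#$ by \eqref{Zinv}, and $Z_0^{-1}Z_1Z_0^{-1}=O(|\xi|^{-1})$. So these modes contribute $O(1)$ to each term. Substituting \eqref{expand} into \eqref{krein} completes the proof.
\end{proof}

\subsection{Lower bounds}\label{lower}

\begin{lemma}\label{nonconst}
If $\tau=0$ and the soft phase contains a ball, then some $N_j$ is not constant on $Y_\st$.
\end{lemma}
\begin{proof}
Suppose otherwise, and work with period one. Let $\mathbf e_j$ be the coordinate vectors. By \eqref{cell} and periodisation, $\int_{\Omega_\st}\A(\mathbf e_1\odot\mathbf e_j):e(\phi)=0$ for all real $\phi\in C^1_c(\R^d)$. Take $\phi=\mathbf e_1\partial_j\psi$ and sum over $j$:
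\[
\int_{\Omega_\st}\alpha:\nabla^2\psi=0\quad\forall\psi\in C_c^2(\R^d),\qquad\alpha_{jk}:=\A(\mathbf e_1\odot\mathbf e_j):(\mathbf e_1\odot\mathbf e_k).
\]
The matrix $\alpha$ is bounded and uniformly positive. Place the origin at the centre of a soft ball of radius $r$. Choose $r_1$ so that $\{|y|<r_1\}$ meets $\Omega_\st$ in positive measure. For $\psi=(r_1^2-|y|^2)_+^p$, $p\ge3$, we have
\[
\alpha:\nabla^2\psi=2p\,(r_1^2-|y|^2)_+^{p-2}\bigl(2(p-1)\,\alpha y\cdot y-(r_1^2-|y|^2)\,{\rm tr}\,\alpha\bigr).
\]
For large $p$ this is positive on $r\le|y|<r_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) By the variational principle, $PR_\chi(-1)P$ dominates the resolvent at $-1$ of the form $\eps^{-2}a_\chi$ on $H^1_0(B)$, where $B\subset Y_\st$ is a ball. The $(m+1)$-st eigenvalue of this form is at most $C\eps^{-2}m^{2/d}$. Hence the $(m+1)$-st singular value of $PR_\chi(-1)P$ is at least $(1+C\eps^{-2}m^{2/d})^{-1}$. This bounds from below its distance from the operators of rank at most $m$.

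(b) Let $\chi=\eps\xi$ with $|\xi|\le2$, and let $f$ equal $c\in\C^d$ on $Y_\st$ and zero on $Y_\so$. By \eqref{stiff} and the analysis of Fourier modes above, after rescaling, we have in $L^2(Y_\st)$
\[
R_\chi(z)f={\rm const}+\ii\eps|Y_\st|\,N(\xi)\bigl(L_2(\xi)-\cB(z)\bigr)^{-1}c+O(\eps^2),\qquad F_\chi f={\rm const}+O(\eps^2).
\]
The coefficient of $\eps$ in the middle term does not depend on $\eps$. By Lemma \ref{nonconst}, for a suitable $c$ and all $\xi$ in a small ball, it stays at a positive distance from the constants. The corresponding quasimomenta have positive measure, and the claim follows.
\end{proof}

\section{Spectrum: sharp rate of convergence}\label{S5}

The goal of this section is Theorem \ref{T4}. We work on one cell and write $a,b$ for the integrals over $Y_\st,Y_\so$. The Bloch eigenvalues $\lambda_k(\chi)$ are those of $\eps^{-2}a+b$ on $H^1_\chi:=\exp(\ii\chi\cdot y)H^1_\#$, and $[\lambda_k^-,\lambda_k^+]$ is the range of $\lambda_k$. The form $a$ vanishes on $V^\pm$. Since $V^+\subset H^1_\chi$ for all $\chi$ and $V^-\subset H^1_\#$, the min-max principle gives $\lambda_k^\pm\le\eta_k^\pm$, as in \cite{HL}. Also $\eta_k^-=0$ for $k\le d$, and $\eta_k^-\ge\eta_1^+>0$ for $k>d$.

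\subsection{Upper bound on the shift of band edges}

\begin{lemma}\label{edge}
There are $c_1,C>0$ such that $\lambda_k^\pm\ge\Lambda-C\eps^2\Lambda^{3/2}\ge\Lambda/2$ whenever $\eta_1^+\le\Lambda\le\min\{\eta_k^\pm,c_1\eps^{-2}\}$.
\end{lemma}
\begin{proof}
Let $u\in H^1_\chi$. For the sign $+$, take $|\chi|=\pi$ and $c=0$. For the sign $-$, take any $\chi$ and let $c$ be the mean of $u$ over $Y_\st$. Let $\Pi u$ be the minimiser of $b$ in $u+V^+$, and $h=\Pi u-c$. In both cases \eqref{V1chi} and the Poincar\'e inequality give $\|h\|_{H^1(Y)}^2\le Ca[u]$.

We cut $h$ off at one wavelength from the interface:
\[
w=\bigl(1-\Lambda^{1/2}\dist(y,Y_\st)\bigr)_+h,\qquad p=u-w .
\]
Then $p=c$ on $Y_\st$, so $p\in V^\pm$, and $p$ is linear in $u$. The integral of $|h|^2$ over a layer of width $r$ along a Lipschitz boundary is at most $Cr\|h\|_{H^1}^2$. Since $\Lambda\ge\eta_1^+$, this and the choice of $c$ give
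\[
b[w]+\Lambda\|w\|^2_{L^2(Y_\so)}\le C\Lambda^{1/2}a[u],\qquad\|u\|_{L^2(Y_\st)}^2=\|p\|_{L^2(Y_\st)}^2+\|h\|_{L^2(Y_\st)}^2 .
\]
For $0<t<1$ and $\lambda=\Lambda(1-t)/(1+t)$, Young's inequality now yields
\[
\eps^{-2}a[u]+b[u]-\lambda\|u\|^2\ge(1-t)\bigl(b[p]-\Lambda\|p\|^2\bigr)+\bigl(\eps^{-2}-C_1t^{-1}\Lambda^{1/2}-C_1\Lambda\bigr)a[u].
\]
Choose $t=2C_1\eps^2\Lambda^{1/2}$. If $c_1$ is small, then $t\le1/4$ and the last bracket is non-negative. The first term on the right is non-negative when $p$ is orthogonal to the first $k-1$ eigenfunctions in $V^\pm$. These are $k-1$ linear conditions on $u$. Hence $\lambda_k(\chi)\ge\lambda\ge\Lambda(1-2t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
Take $c_0<c_1/2$ and $\eps_0^2\le c_1/\eta_1^+$. The first claim is trivial if $\eta_k^\pm=0$, and otherwise it is Lemma \ref{edge} with $\Lambda=\eta_k^\pm$. Suppose that $\lambda\le c_0\eps^{-2}$ belongs to exactly one of $\sigma(\cA)$, $\sigma_0$. Then $\lambda$ lies in an interval $[\lambda_k^\pm,\eta_k^\pm]$ with $\eta_k^\pm>0$, which has an endpoint in each set. For $\Lambda=\min\{\eta_k^\pm,c_1\eps^{-2}\}$ the lemma gives $\Lambda\le2\lambda<c_1\eps^{-2}$. So $\Lambda=\eta_k^\pm$, and the interval has length at most $C\eps^2\lambda^{3/2}$.
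\end{proof}

\subsection{Optimality in the period}

\begin{lemma}\label{shift}
Let $k$ be the smallest index of an eigenvalue $\eta=\eta_k^\pm$, and let $\psi\in V^\pm$ be a normalised eigenfunction. Let $\|t_\psi\|_*$ be the norm of the functional $t_\psi(w)=b(\psi,w)-\eta(\psi,w)$ on $H^1_0(Y)$ with the inner product $a+b$. Then
\[
\liminf_{\eps\to0}\eps^{-2}(\eta-\lambda_k^\pm)\ge\|t_\psi\|_*^2 .
\]
\end{lemma}
\begin{proof}
Let $w\in H^1_0(Y)$ represent $t_\psi$, so that $a[w]\le t_\psi(w)=\|t_\psi\|_*^2$. Consider $u=\phi+\alpha(\psi-\eps^2w)$, where $\alpha\in\C$ and $\phi$ lies in the span of the first $k-1$ eigenfunctions. These functions are periodic, and for the sign $+$ they belong to every $H^1_\chi$. With constants depending on $k$,
\[
\eps^{-2}a[u]+b[u]-\eta\|u\|^2\le-C^{-1}\|\phi\|^2+C\eps^2|\alpha|\|\phi\|-\bigl(\eps^2\|t_\psi\|_*^2-C\eps^4\bigr)|\alpha|^2,
\]
while $\|u\|^2=(1+O(\eps^2))(\|\phi\|^2+|\alpha|^2)$. The min-max principle gives $\lambda_k^\pm\le\eta-\eps^2\|t_\psi\|_*^2+O(\eps^4)$.
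\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Let $0<\lambda_*\notin\sigma_0$. The function equal to $\mathbf e_1$ on $Y_\st$ and to zero on $Y_\so$ lies in the $L^2$ closure of $V^-$, is orthogonal to $V^+$, and is not in $H^1$. Hence infinitely many eigenspaces in $V^-$ are not contained in $V^+$. Let $\eta=\eta_k^-$ be the least eigenvalue above $\lambda_*$ with this property, where $k$ is its smallest index.

Since $\lambda_*\notin\sigma_0$, the sequences $(\eta_j^+)$ and $(\eta_j^-)$ have equally many terms below $\lambda_*$. All eigenfunctions with $\eta_j^-\in(\lambda_*,\eta)$ are also eigenfunctions in $V^+$. Thus $\eta_{k-1}^+<\eta$, and $(\eta_{k-1}^+,\eta)$ is a gap of $\sigma_0$.

Choose an eigenfunction $\psi$ for $\eta$ that equals $c\ne0$ on $Y_\st$. For $w$ supported in $Y_\st$ we have $t_\psi(w)=-\eta(c,w)$, so $t_\psi\ne0$. By Lemmas \ref{edge} and \ref{shift}, $C^{-1}\eps^2\le\eta-\lambda_k^-\le C\eps^2$ for small $\eps$, which proves the claim.
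\end{proof}

\subsection{Optimality in the frequency}

We construct eigenfunctions concentrated within one wavelength of the interface. The idea of producing concentration by rough coefficients that resonate with a sequence of frequencies is that of \cite{CZ}.

\begin{proof}[Proof of \eqref{sharp32}]
Measure $y$ from the centre of $Y$, put $r=|y|$, and let $Y_\so=\{r<r_0\}$, $r_0=1/4$. In $Y_\so$ take $\A M=2\mu(r)M$, where $2/3\le\mu\le2$ and $\mu=1$ on $[0,r_0/2]$. In $Y_\st$ take $\A M=2M$. Fix a real skew-symmetric matrix $J\ne0$. A direct computation shows that $\psi=f(r)Jy$ solves the eigenvalue equation with $\eta=\omega^2$ if
\begin{equation}\label{SL}
(r^{d+1}\mu f')'+\omega^2r^{d+1}f=0,\qquad f(0)=1,\quad f'(0)=0,
\end{equation}
and that its traction on the sphere is $(\mu f')(r_0)Jy$. If $f(r_0)=0$, then $t_\psi$ is integration against this traction. By Lemma \ref{shift}, it suffices to find $\mu$, $c_2>0$ and arbitrarily large $\omega$ with
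\begin{equation}\label{conc}
f(r_0)=0,\qquad|(\mu f')(r_0)|^2\ge c_2\,\omega^3\int_0^{r_0}f^2dr .
\end{equation}

\emph{One frequency.} Let $\mu$ be piecewise $C^1$ and $0<t<r_0/2$. We claim that, after changing $\mu$ on $(r_0-t,r_0)$ only, \eqref{conc} holds for some $\omega$, as large as we wish, with an absolute constant $c_2$. In the Pr\"ufer variables $f=\rho\sin\theta$, $\mu f'=\omega\rho\cos\theta$, $\theta(0)=\pi/2$, equation \eqref{SL} reads
\[
\theta'=\omega\bigl(\mu^{-1}\cos^2\theta+\sin^2\theta\bigr)+\frac{d+1}r\sin\theta\cos\theta,\qquad
(\ln\rho)'=\omega(\mu^{-1}-1)\sin\theta\cos\theta-\frac{d+1}r\cos^2\theta .
\]
On $[r_0-t,r_0]$ substitute $\mu^{-1}=1+\frac12\sin2\theta$, solve for $\theta$, and define $\mu$ by this formula. For large $\omega$ we have $\omega/4\le\theta'\le2\omega$ there, and so $(\ln\rho)'\ge\frac18\theta'\sin^22\theta-C$. Integration gives
\[
\rho(r)\le C\rho(r_0)\exp\bigl(-\omega(r_0-r)/64\bigr),\qquad r_0-t\le r\le r_0,
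\]
with an absolute constant $C$.

On $[0,r_0/2]$ we have $0\ge(\ln\rho)'\ge-(d+1)/r$, and $\rho(1/\omega)$ does not depend on $\omega$. Hence $\rho\le1\le C\omega^{d+1}\rho(r_0/2)$ there. On $[r_0/2,r_0-t]$, the logarithm of $f^2+\omega^{-2}\mu f'^2$ has variation bounded independently of $\omega$. So $\rho\le C_\mu\omega^{d+1}\rho(r_0-t)$ on $[0,r_0-t]$, and altogether
\[
\int_0^{r_0}f^2dr\le\bigl(C\omega^{-1}+C_\mu\,\omega^{2d+2}\exp(-\omega t/32)\bigr)\rho(r_0)^2 .
\]
The angle $\theta$ stays positive, so $\theta(r_0)\ge\omega t/4$. It is also continuous in $\omega$. Thus $\theta(r_0)\in\pi\Z$ for arbitrarily large $\omega$. For these, $f(r_0)=0$ and $|(\mu f')(r_0)|=\omega\rho(r_0)$, which proves the claim.

\emph{Iteration.} Starting from $\mu=1$, apply the claim with $t_1>t_2>\dots\to0$ to obtain $\mu_j$ and $\omega_j\ge j$. The pair $(f,\mu f')$ depends continuously, in the uniform norm, on $\omega$ and on $\mu^{-1}\in L^1(r_0/2,r_0)$. The zeros of $\omega\mapsto f(r_0)$ are simple, by Sturm--Liouville theory. We may therefore choose $t_{j+1}$ so small that, after any admissible change of $\mu_j$ on $(r_0-t_{j+1},r_0)$, \eqref{conc} holds with $c_2/2$ at a frequency within distance one of $\omega_j$. The pointwise limit of the $\mu_j$ has the required property.
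\end{proof}

\section{Bounded domains: $O(\eps)$ resolvent asymptotics}\label{S6}

By \eqref{V1}, the problem on $V_1$ is uniformly elliptic. This allows us to use the Steklov smoothing of \cite{ZP} and the duality argument of \cite{Su}.

\begin{proof}[Proof of Theorem \ref{T5}]
Let $G^\tau f\in V_1$ solve $a^\tau(G^\tau f,\phi)=(f,\phi)$ for all $\phi\in V_1$. Then $R(0)=R_\so(0)+G^\delta$, and $\|G^\delta-G^\tau\|\le C(\delta-\tau)$ by \eqref{V1}. The case $z=0$ therefore reduces to
\begin{equation}\label{Gest}
\|G^\tau-\cA_\ma^{-1}\|\le C\eps .
\end{equation}

\emph{Step 1: the residual.} Let $\|f\|=1$ and $U=\cA_\ma^{-1}f$. By elliptic regularity $\|U\|_{H^2}\le C$, and we extend $U$ to $H^2(\R^d)$. For periodic $g$ write $g^\eps=g(\cdot/\eps)$, and let $\Xi F(x)=\int_YF(x-\eps y)\,dy$. We use the elementary bounds
\[
\|g^\eps\,\Xi F\|_{L^2(B)}\le\|g\|_{L^2(Y)}\|F\|_{L^2(B')},\qquad\|\Xi F-F\|\le C\eps\|\nabla F\|,\qquad\|F\|_{L^2(\Sigma)}\le C\eps^{1/2}\|F\|_{H^1}.
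\]
Here $B'$ is the $2\eps$-neighbourhood of $B$, and $\Sigma$ is any layer of width $O(\eps)$ along $\partial\Omega$. Let $\zeta$ be a cut-off function that vanishes within $2\eps$ of $\partial\Omega$, equals one beyond $4\eps$, and satisfies $|\nabla\zeta|\le C/\eps$. Put
\[
F_j=\zeta\,\Xi\,\partial_jU,\qquad U_f=U+\eps\sum_jN_j^\eps F_j\in V .
\]
Then $\|U_f-U\|\le C\eps$, $\|\nabla U_f\|\le C$ and $\|\nabla U_f\|_{L^2(\Sigma)}\le C\eps^{1/2}$.

Call a field \emph{small} if its $L^2$ norm is $O(\eps^{1/2})$ on the layer of width $4\eps$ and $O(\eps)$ on the rest of $\Omega$. The fields $\partial_jU-F_j$ and $\eps g^\eps\nabla F_j$, $g\in L^2(Y)$, are small. Hence, up to a small field,
\[
\A^\tau e(U_f)-\A_\ma e(U)=\sum_{j,l}g_{jl}^\eps\,(F_j)_l,\qquad g_{jl}=\A^\tau(e(u_M)+M)-\A_\ma M,\quad M=\mathbf e_l\odot\mathbf e_j .
\]
Each row $g$ of $g_{jl}$ is divergence-free and has zero mean. So $g_\alpha=\sum_\beta\partial_\beta h_{\beta\alpha}$, where the periodic matrix $h_{\beta\alpha}=\Delta^{-1}(\partial_\beta g_\alpha-\partial_\alpha g_\beta)$ is skew-symmetric. For $F=(F_j)_l$ and scalar $\phi\in H^1_0(\Omega)$, integration by parts gives $\int F g^\eps\cdot\nabla\bar\phi=-\eps\sum\int h^\eps_{\beta\alpha}\,\partial_\beta F\,\partial_\alpha\bar\phi$. This is again a pairing with a small field. We conclude that
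\begin{equation}\label{resid}
|a^\tau(U_f,\phi)-(f,\phi)|\le C\eps\|\nabla\phi\|+C\eps^{1/2}\|\nabla\phi\|_{L^2(\Sigma)},\qquad\phi\in V .
\end{equation}

\emph{Step 2: duality.} The projection $\Pi$ acts cell by cell, with $\|\nabla\Pi u\|\le C\|\nabla u\|$ on each cell and $\|u-\Pi u\|\le C\eps\|\nabla u\|$. So $\Pi U_f$ satisfies the same three bounds as $U_f$. Put $r_f=G^\tau f-\Pi U_f\in V_1$. For $\phi\in V_1$, the left-hand side of \eqref{resid} equals $|a^\tau(r_f,\phi)|$. Taking $\phi=r_f$ gives $\|\nabla r_f\|\le C\eps^{1/2}$. For any $f'$ of norm one, \eqref{resid} with $\phi=\Pi U_{f'}$ then gives
\[
|(r_f,f')|=|a^\tau(r_f,r_{f'})+a^\tau(r_f,\Pi U_{f'})|\le C\eps .
\]
This proves \eqref{Gest}.

\emph{Step 3: general $z$.} Let $K=R_\so(0)+\cA_\ma^{-1}$ and $u=K(I-zK)^{-1}f$. By \eqref{Kid} with $s=-z$ and \eqref{sector}, $\|R(z)f-u\|\le C(\eps+\delta-\tau)$. Now put $U=\cA_\ma^{-1}(f+zu)$, which is bounded in $H^1_0(\Omega)$. As in \eqref{krein},
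\[
u=R_\so(z)f+SU,\qquad(\cA_\ma-\cB(z))U=Sf+(zS-\cB(z))U .
\]
The operator $S$ acts cell by cell. By the definition of $\cB$, the form $((zS-\cB(z))U,\phi)$ vanishes when $U$ and $\phi$ are replaced by their means on the cells inside $\Omega$ and by zero elsewhere. This replacement changes $\phi\in H^1_0(\Omega)$ by at most $C\eps\|\nabla\phi\|$ in $L^2$. Hence $\|zS-\cB(z)\|_{H^1_0\to H^{-1}}\le C\eps$. By \eqref{sector} and \eqref{herg}, $R_\ma(z):H^{-1}\to H^1_0$ is uniformly bounded. Thus $U=R_\ma(z)Sf+O(\eps)$, and the theorem follows.
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

We verify Assumption \ref{ass}(ii), (iii) in two situations, by the classical extension argument, cf. \cite{OSY}. For a bounded connected Lipschitz domain $O$, let $r_Ou$ be the $L^2(O)$ projection of $u$ onto the rigid displacements. Let $E_O:H^1(O)\to H^1(\R^d)$ be an extension operator, and put $u_O=r_Ou+E_O(u-r_Ou)$. Then $u_O=u$ on $O$, and Korn's inequality gives
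\[
\|u_O-r_Ou\|_{H^1(\R^d)}\le C\|e(u)\|_{L^2(O)} .
\]

Suppose first that the soft phase is compactly contained in the interiors of cells lying in $\Omega$. Suppose that the rescaled stiff parts $O$ of these cells are connected Lipschitz domains, with a common constant in the above inequality. Replacing $u$ by the rescaled $u_O$ in each such cell gives (ii). The Friedrichs inequality on the cells gives (iii).

Suppose next that $\Omega_\st$ is a periodic connected open Lipschitz set. By scaling we may take $\eps=1$. Choose a smooth partition of unity $\{\zeta_j\}$, consisting of the integer translates of finitely many functions. Take the supports so small that $\Omega_\st\cap{\rm supp}\,\zeta_j$ lies in a bounded connected Lipschitz domain $O_j\subset\Omega_\st$, with the $O_j$ chosen periodically. The function $\tilde u=\sum_j\zeta_ju_{O_j}$ belongs to $H^1$ and equals $u$ on $\Omega_\st$. On the support of $\zeta_i$,
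\[
e(\tilde u)=\sum_je\bigl(\zeta_j(u_{O_j}-r_{O_i}u)\bigr).
\]
When the supports of $\zeta_i$ and $\zeta_j$ meet, join $O_i$ to $O_j$ by a finite chain of overlapping balls in $\Omega_\st$. Korn's inequality on each link bounds $r_{O_i}u-r_{O_j}u$ locally by the norm of $e(u)$ on the chain, including $O_i$ and $O_j$. Only finitely many chains are needed up to translation, so summation over $i$ gives (ii). The Poincar\'e inequality for functions on $Y$ that vanish on $Y_\st$ gives (iii).

\end{document}
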